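\documentclass[11pt]{article}
\usepackage[small]{titlesec}
\usepackage[cm]{fullpage}
\usepackage{amsmath, amssymb, amsfonts}

\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\centerline{\bf \large Logarithmic poles in nef classes via extremal functions}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof, based on classical local pluripotential theory, of the theorem of Tosatti and Weinkove on prescribed logarithmic poles in nef classes of positive volume. It applies to all such classes, rational or not, on complex 3-folds and on manifolds with a K\"ahler modification.
\end{abstract}

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n$ with a Hermitian metric $\omega$. We write $dd^c=\frac{\sqrt{-1}}{\pi}\partial\overline{\partial}$, so that $(dd^c\log|z|)^n$ is the unit mass at the origin of $\mathbb{C}^n$. Let $\theta$ be a smooth real $(1,1)$-form, not necessarily closed. A function $u\not\equiv-\infty$ is called $\theta$-plurisubharmonic ($\theta$-psh) if it is locally the sum of a plurisubharmonic (psh) function and a smooth function, and $\theta+dd^cu\ge0$ as a current. If $\beta$ is a closed real $(1,1)$-form, its Bott-Chern class $[\beta]\in H^{1,1}_{\mathrm{BC}}(X,\mathbb{R})$ is nef if there is a smooth $(\beta+\ve\omega)$-psh function for every $\ve>0$.

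When $X$ is K\"ahler and $[\beta]$ is nef, Demailly \cite{De} constructed $\beta$-psh functions with logarithmic poles at given points, of any orders allowed by the volume $\int_X\beta^n$. Tosatti and Weinkove \cite{TW2} conjectured that the K\"ahler assumption is unnecessary. They proved this for $n=2,3$, and for rational classes on Moishezon manifolds. The purpose of this note is to give a simpler proof of their theorem, in the following form.

\bigskip
\noindent
{\bf Main Theorem} \, \emph{Let $[\beta]\in H^{1,1}_{\mathrm{BC}}(X,\mathbb{R})$ be a nef class with $V=\int_X\beta^n>0$. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $n\le3$;
\item[(ii)] there is a modification $\mu:Y\to X$ with $Y$ a compact K\"ahler manifold.
\end{itemize}
Then for all distinct points $x_1,\dots,x_N\in X$ and all positive numbers $\tau_1,\dots,\tau_N$ with
\begin{equation}\label{cond}
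\sum_j\tau_j^n\le V,
\end{equation}
there is a $\beta$-psh function $\vp$ which, in local coordinates $z$ centered at each $x_j$, satisfies
\begin{equation}\label{pole}
\vp(z)\le\tau_j\log|z|+O(1).
\end{equation}}

A Moishezon manifold satisfies (ii) with $Y$ projective \cite{Mo}, so this statement contains the Main Theorem of \cite{TW2}. It also allows irrational classes in (ii) and equality in \eqref{cond}. These extensions could be obtained by combining the argument of \cite{TW2} with the mass bounds of Guedj-Lu \cite{GL} and compactness, so our contribution is the proof.

The earlier proofs that we know of follow Demailly in solving a global complex Monge-Amp\`ere equation whose right hand side concentrates at the points $x_j$. Demailly used Yau's theorem \cite{Ya}. Tosatti and Weinkove used its Hermitian version \cite{TW1}, together with Gauduchon metrics in low dimensions, and with holomorphic Morse inequalities, asymptotic vanishing and Riemann-Roch in the Moishezon case. Later, by solving degenerate equations, Nguyen \cite{Ng} treated semipositive $\beta$ in every dimension, and Li-Wang-Zhou \cite{LWZ} treated classes with a bounded potential (see also \cite{SW, PSWZ}).

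We use none of these results. We take the largest $(\beta+\ve\omega)$-psh function which is nonpositive on small balls around the $x_j$. All of its Monge-Amp\`ere mass lies on the closures of these balls, and this forces its supremum to be large. After subtracting the supremum, the poles come from Hadamard's three circles theorem. The only existence result for the Monge-Amp\`ere operator that we need is the balayage of Bedford-Taylor \cite{BT} on a Euclidean ball.

Several of the ideas have earlier sources. Extremal functions of this kind go back to Siciak, and were studied on compact K\"ahler manifolds by Guedj-Zeriahi \cite{GZ}. The comparison of their supremum with a capacity is due to Alexander-Taylor \cite{AT}, and a qualitative argument of this type appears in the Hermitian setting in \cite[Section 2.2]{GL}. The binomial expansion which bounds the mass from below is taken from \cite{TW2}, and the boundedness of masses under (ii) is known from \cite{GL}. Finally, the fact that envelopes for non-closed forms have no mass off the contact set is \cite[Theorem 2.3]{GL}. The proof there uses smooth solutions of Hermitian Monge-Amp\`ere equations. We prove the case we need directly, by freezing coefficients on small balls.

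\section{Proof of the Main Theorem}

We use three standard facts.

\begin{itemize}
\item[(a)] A function $u$ is $\theta$-psh exactly when $u+h$ is psh for every local smooth $h$ with $dd^ch\ge\theta$. Hence the upper semicontinuous regularization of the supremum of a family of $\theta$-psh functions, uniformly bounded above, is $\theta$-psh. By local compactness \cite[Theorem 3.2.12]{Ho} and the connectedness of $X$, the $\theta$-psh functions with $\sup_Xu=0$ form a compact subset of $L^1(X)$.

\item[(b)] For locally bounded psh functions $v_i$, the currents $dd^cv_1\wedge\dots\wedge dd^cv_k=dd^c(v_1\,dd^cv_2\wedge\dots\wedge dd^cv_k)$ are closed, positive, symmetric in the $v_i$ and continuous along decreasing sequences, and they put no mass on proper analytic subsets \cite{BT}. Multilinear expansion then defines $(\theta+dd^cu)^k$ for bounded $\theta$-psh $u$. This current is positive and increases with $\theta$, since by convolution $u$ is locally a decreasing limit of smooth $(\theta+o(1)\omega)$-psh functions.

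\item[(c)] If $v$ is a bounded psh function on an open set $\Omega\subset\mathbb{C}^n$ and $D\Subset\Omega$ is a ball, then there is a bounded psh function $w\ge v$ on $\Omega$ with $w=v$ on $\Omega\setminus D$ and $(dd^cw)^n=0$ on $D$ \cite[Proposition 9.1]{BT}.
\end{itemize}

Condition \eqref{pole} does not depend on the coordinates. Choose disjoint coordinate balls $B_j=\{|z|<1\}$ centered at the $x_j$, and $A>0$ with $\beta+\omega\le A\,dd^c|z|^2$ on each $B_j$. For $0<\ve\le1$ put $\theta=\beta+\ve\omega$. As $[\beta]$ is nef, there is a bounded $\theta$-psh function $\psi$ with $\sup_X\psi=0$. Set
$$t=\frac{A-\inf_X\psi}{\ve},\qquad r_j=e^{-t/\tau_j},\qquad E=\bigcup_j\,\{z\in B_j:|z|<r_j\},$$
and define the extremal function
$$u=\sup\{\phi:\ \phi\textrm{ is $\theta$-psh on $X$ and }\phi\le0\textrm{ on }E\}.$$
Every competitor $\phi$ satisfies $(\sup_X\phi)\int_E\omega^n\le\int_X(\sup_X\phi-\phi)\,\omega^n$, so by (a) the competitors are uniformly bounded above. Since $E$ is open, the upper semicontinuous regularization of $u$ is itself a competitor, and therefore equals $u$. Thus $u$ is $\theta$-psh, and it is bounded because $u\ge\psi$. Write
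$$M=\sup_Xu\ge0,\qquad T=\theta+dd^cu.$$
All these objects depend on $\ve$, and $r_j\to0$ as $\ve\to0$. The theorem will follow from the estimate
\begin{equation}\label{key}
\liminf_{\ve\to0}\frac{M}{t}\ge1,
\end{equation}
which we prove by bounding $\int_XT^n$ from above and from below.

\medskip

We first show, for fixed $\ve$, that
\begin{equation}\label{vanish}
T^n=0\quad\textrm{on }X\setminus\overline{E}.
\end{equation}
Let $U$ be a ball, relatively compact in a chart of $X\setminus\overline E$, let $K\subset U$ be compact, and put $\kappa=dd^c|z|^2$. Since $\theta$ is smooth, there is a constant $L>0$ such that $\theta\le L\kappa$ on $U$ and such that, for all $a\in K$ and all small $r>0$, some real quadratic polynomial $q$ satisfies
$$\theta\le dd^cq\le\theta+Lr\kappa\quad\textrm{on }B(a,2r)\Subset U.$$
Then $v=u+q$ is psh on $B(a,2r)$. Let $w$ be given by (c) with $D=B(a,r)$. The function
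$$\tilde u=w-q+Lr\left(|z-a|^2-4r^2\right)$$
is $\theta$-psh on $B(a,2r)$ and is less than $u$ outside $D$. So $\max(u,\tilde u)$, extended by $u$ to all of $X$, is a competitor. It follows that $\tilde u\le u$, and hence
$$0\le w-v\le4Lr^3.$$
Take a smooth function $\chi\ge0$ with compact support in $D$, equal to $1$ on $B(a,r/2)$, and with $dd^c\chi\ge-cr^{-2}\kappa$, where $c=c(n)$. Put $S=\sum_{k=0}^{n-1}(dd^cv)^k\wedge(dd^cw)^{n-1-k}$. Since $T^n\le(dd^cv)^n$, and $(dd^cw)^n=0$ on $D$,
$$\int_{B(a,r/2)}T^n\le\int\chi\big((dd^cv)^n-(dd^cw)^n\big)=\int(v-w)\,dd^c\chi\wedge S\le4cLr\int_{B(a,2r)}\kappa\wedge S.$$
As $w-v$ has compact support in $B(a,2r)$, Stokes' theorem gives
$$\int_{B(a,2r)}\kappa\wedge S=n\int_{B(a,2r)}\kappa\wedge(dd^cv)^{n-1}\le n\,\nu(B(a,2r)),$$
where $\nu=\kappa\wedge(2L\kappa+dd^cu)^{n-1}$ is a finite measure on $U$, independent of $a$ and $r$. Now sum over the points $a$ of a maximal $r/2$-separated subset of $K$. The balls $B(a,r/2)$ cover $K$, and no point lies in more than $9^{2n}$ of the balls $B(a,2r)$. Thus $\int_KT^n=O(r)$, and letting $r\to0$ proves \eqref{vanish}.

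\medskip

Next we bound the mass on $\overline E$. On $B_j$ the function $f=u+A|z|^2-\inf_X\psi$ is psh, with $0\le f\le M+\ve t$ and $T^n\le(dd^cf)^n$. Let $r_j<s<1$ and $\lambda>(M+\ve t)/\log(1/s)$. Then $\max(f,\lambda\log(|z|/s))$ equals $f$ on $\{|z|<s\}$. It equals $\lambda\log(|z|/s)$ near $\partial B_j$, so by Stokes' theorem its Monge-Amp\`ere mass on $B_j$ is $\lambda^n$. Hence $\int_{\{|z|\le r_j\}}T^n\le\lambda^n$. Letting $s\to r_j$ and $\lambda\to\tau_j(M/t+\ve)$, and using \eqref{vanish} and \eqref{cond}, we obtain
\begin{equation}\label{upper}
\int_XT^n\le\left(\frac Mt+\ve\right)^n\sum_j\tau_j^n\le\left(\frac Mt+\ve\right)^nV.
\end{equation}

For the lower bound, note that $T-\ve\omega=\beta+dd^cu$. Since $\beta$ is closed,
$$V=\int_X(T-\ve\omega)^n=\int_XT^n-n\ve\int_XT^{n-1}\wedge\omega+\sum_{k=2}^n\binom nk(-\ve)^k\int_XT^{n-k}\wedge\omega^k.$$
The second term on the right is nonpositive. We therefore get $\int_XT^n\ge V-O(\ve^2)$, which together with \eqref{upper} gives \eqref{key}, as soon as
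\begin{equation}\label{mixed}
\int_XT^{n-k}\wedge\omega^k\le C\qquad\textrm{for }2\le k\le n,
\end{equation}
with $C$ independent of $\ve$.

In case (i), the only such integral that involves $T$ is the one with $n=3$ and $k=2$, namely
$$\int_XT\wedge\omega^2=\int_X\theta\wedge\omega^2+\int_X(u-M)\,dd^c(\omega^2).$$
It is bounded by (a), because $u-M$ is $(\beta+\omega)$-psh with supremum $0$.

In case (ii), fix a K\"ahler form $\eta$ on $Y$ which dominates both $\mu^*\omega$ and $\mu^*(\beta+\omega)$. The map $\mu$ is an isomorphism outside proper analytic subsets, so (b) and Stokes' theorem give
$$\int_XT^{n-k}\wedge\omega^k\le\int_Y\big(\eta+dd^c(u\circ\mu)\big)^{n-k}\wedge\eta^k=\int_Y\eta^n.$$
This proves \eqref{mixed}, and hence \eqref{key}, in both cases.

\medskip

It remains to pass to the limit. The psh function $u-M+A(|z|^2-1)$ is at most $0$ on $B_j$, and at most $-M$ on $\{|z|<r_j\}$. By the three circles theorem its supremum over $\{|z|\le\rho\}$ is a convex function of $\log\rho$. Since $\log r_j=-t/\tau_j$, this gives
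$$u-M+A(|z|^2-1)\le\frac Mt\,\tau_j\log|z|\qquad\textrm{for }r_j\le|z|<1.$$
By (a), along some sequence $\ve\to0$ the functions $u-M$ converge in $L^1$ and almost everywhere to a $(\beta+\omega)$-psh function $\vp$. This function is $\beta$-psh, because $\beta+dd^cu\ge-\ve\omega$. From \eqref{key} and $r_j\to0$ we conclude that
$$\vp+A(|z|^2-1)\le\tau_j\log|z|$$
almost everywhere on $B_j$. Both sides are psh, so the inequality holds everywhere on $B_j$, and \eqref{pole} follows. Q.E.D.\\

We end with two remarks. First, suppose that there is a bounded $\beta$-psh function. Then we may take $\theta=\beta$ for every $\ve$, and $\int_XT^n=V$ by Stokes' theorem, so neither (i) nor (ii) is needed. The same proof thus recovers, in every dimension, the results of \cite{Ng} and \cite{LWZ} mentioned in the introduction.

Second, hypotheses (i) and (ii) were used only for \eqref{mixed}. We do not know whether \eqref{mixed} holds without them, and so we do not settle the general conjecture of \cite{TW2}. Bounds of this kind are not automatic: Xia-Zhang \cite{XZ} have shown that the Monge-Amp\`ere masses of smooth $\omega$-psh functions on a Hopf threefold are unbounded.

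\end{document}
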